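\documentclass[11pt,aps,amssymb,amsmath,nofootinbib]{revtex4}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\hac}{{\mathfrak H}_{\rm ac}}
\newcommand{\hosc}{H^{\rm osc}}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exponential Instability and Collapse in Smilansky's Model, without Eigenfunctions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a circle, attached to a harmonic oscillator by a strong point interaction, was shown by Guarneri to concentrate at the point of attachment while the energy of the oscillator grows exponentially. His proof goes through an eigenfunction expansion. Here both facts are derived directly from the Schr\"odinger equation, by a few integrations by parts. The mean position of the oscillator turns out to move like an inverted oscillator under a bounded force. This yields a lower bound on the growth rate, equal to the rate that had been predicted heuristically. Collapse is also proven in the model with many oscillators, along with the existence and completeness of wave operators, which had previously been assumed.
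\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Background: Smilansky's model and its dynamics.}

Smilansky \cite{smi04} proposed that a single oscillator can be enough to make the motion on a quantum graph irreversible. In the version of his model considered here, a particle with coordinate $x$ lives on the circle $\SM=\RM/2\pi\ZM$, the oscillator has coordinate $q$, and the formal Hamiltonian in $\fH=L^2(\SM)\otimes L^2(\RM)$ is
\begin{equation}
\label{ham}
\cH\;=\;-\tfrac12\partial_x^2\;+\;\hosc\;+\;\alpha q\,\delta(x)\;,\qquad
\hosc\;=\;-\tfrac12\partial_q^2+\tfrac12\omega^2q^2\;,
\end{equation}
with $\alpha,\omega>0$. For a particle on the line, Solomyak \cite{MS04} and Naboko and Solomyak \cite{NS06} analyzed the spectrum by means of Jacobi matrices, and found an additional absolutely continuous ({\it ac}) branch when $\alpha>\omega$. Evans and Solomyak \cite{ES05} treated two oscillators on the line by scattering theory. Later developments are surveyed in \cite{Ex20}.

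The time evolution on the circle was described by Guarneri \cite{G11}. His main results (Propositions 2, 3 and 5 of the arXiv version) concern {\it ac} states with $\alpha>\omega$, and are as follows. The time-averaged energy of the oscillator grows at least exponentially, at some positive rate. The distribution of the particle tends to $\delta(x)$. With $N$ oscillators it tends to a combination of $N$ $\delta$-functions, provided certain wave operators exist and are complete. On the basis of a Born-Oppenheimer picture he also suggested, without proof, that the mean of $q$ tends to $-\infty$, and that the growth rate of the energy is $2\kappa$, where
$$
\kappa\;=\;\sqrt{\alpha^2-\omega^2}\;.
$$

The proofs in \cite{G11} rest on a spectral representation. To build it one needs the Birkhoff-Adams asymptotics for a second order recursion, a fixed point argument for the $C^1$ dependence of its solutions on energy, the $\delta$-normalization of the resulting formal eigenfunctions, and the multiplicity theorem of \cite{NS06}, adapted to the circle. The subject is taken further in \cite{G18}, toward a classical version of the model. No other proof of the three results is known to the present author.

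\subsection{Outline.}

The three results are recovered below as Propositions \ref{expeng}, \ref{collaps} and \ref{multicoll}, with none of that spectral analysis. The first comes with the explicit exponent $2\kappa$, and the third is freed of its assumption.

Collapse occurs because away from the interaction point $\cH$ acts like the uncoupled Hamiltonian, whose resolvent is compact. Growth comes from two relations between the mean position $Q$ of the oscillator and the probability density $\rho$ of the particle:
\begin{equation}
\label{scheme}
\ddot Q\;=\;-\omega^2Q-\alpha\rho(0)\;,\qquad\qquad \rho(0)\;=\;-\alpha Q+O(1)\;.
\end{equation}
The first is Ehrenfest's equation. The second (Lemma \ref{key}) is the heart of the paper. Together they give $\ddot Q=\kappa^2Q+O(1)$, so $Q$ is either bounded or exponentially large. It cannot be bounded, because collapse drives $\rho(0)$ to infinity.

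The inverted oscillator picture belongs to \cite{G11}, and the other ingredients have ancestors too. Deducing escape from local compactness is a standard argument that goes back to Ruelle \cite{Ru69}. Lemma \ref{key} uses a first order operator which turns the interaction into a Dirichlet condition. For a constant coupling this device is found in Bondurant and Fulling \cite{BF05,Fu05}; here the coupling is the operator $\alpha q$. The comparison with a system of separate boxes is due to \cite{ES05}. Beyond elementary functional analysis, the only result quoted is Pearson's trace class theorem, which serves solely to remove the assumption on wave operators.

Sections \ref{SOM} and \ref{CWP} deal with one and with several oscillators respectively. The remaining proofs are collected in Section \ref{notes}.

\section{Single oscillator model.}
\label{SOM}
\subsection{The Hamiltonian.}
\label{defs}

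The circle is cut at the interaction point, so $x\in[0,2\pi]$, and primes denote derivatives in $(0,2\pi)$. Expansion in Hermite functions identifies $\psi\in\fH$ with a sequence $\{\psi_n(x)\}_{n\geq0}$. Then $\hosc$ is diagonal, with entries $\epsilon_n=(n+\frac12)\omega$. The lowering operator $a=(2\omega)^{-1/2}(\omega q+\partial_q)$ acts by $(a\psi)_n=\sqrt{n+1}\,\psi_{n+1}$, and $q$, $\partial_q$ are tridiagonal matrices. These matrices act on arbitrary sequences, and satisfy
\begin{equation}
\label{comm}
[\hosc,q]=-\partial_q\;,\qquad[\hosc,a]=-\omega a\;,\qquad[q,a]=-(2\omega)^{-1/2}\;.
\end{equation}
The scalar product in $\fH$ is written $(\cdot,\cdot)$, and the one between numerical sequences $\langle\cdot,\cdot\rangle$. Both are antilinear in the first entry.

Let $L=-\frac12\partial_x^2+\hosc$, which acts on the $n$-th component as $L_n=-\frac12\partial_x^2+\epsilon_n$. As in \cite{NS06,G11}, the domain $D(\cH)$ consists of those $\psi\in\fH$ for which every $\psi_n$ is in the Sobolev space $H^2(0,2\pi)$, $L\psi\in\fH$, and, componentwise,
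\begin{equation}
\label{match}
\psi(0)=\psi(2\pi)=:g\;,\qquad\psi'(0)-\psi'(2\pi)=2\alpha\,qg\;.
\end{equation}
On this domain $\cH\psi=L\psi$. Self-adjointness is part of the standard setting; for completeness it is verified in Note \ref{sa}. If $\psi\in D(\cH)$, and $v$ has finitely many nonzero components, all in $H^1(\SM)$, integration by parts gives
\begin{equation}
\label{green}
(v,\cH\psi)\;=\;\tfrac12(v',\psi')+(\hosc v,\psi)+\alpha\langle v(0),qg\rangle\;.
\end{equation}

The following notations are used throughout:
$$
\rho(x)=\sum_n|\psi_n(x)|^2\;,\qquad
e(\psi)=\sum_n\epsilon_n\|\psi_n\|^2=\tfrac12\|\partial_q\psi\|^2+\tfrac12\omega^2\|q\psi\|^2\;,\qquad
\|\psi\|_*=\|\psi\|+\|\cH\psi\|\;.
$$
The density $\rho$ and the oscillator energy $e$ may take the value $+\infty$. The norm $\|\psi\|_*$ is conserved along $\psi(t)=e^{-i\cH t}\psi$. Constants denoted by $C$ depend only on the parameters of the model.

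The uncoupled Hamiltonian ($\alpha=0$) is called $\cH_0$. Its eigenvalues are $\frac12k^2+\epsilon_n$, $k\in\ZM$, so its resolvent is compact, and its quadratic form is $\|\cH_0^{1/2}v\|^2=\frac12\|v'\|^2+e(v)$. The reflection $x\mapsto2\pi-x$ commutes with $\cH$, and $\cH=\cH_0$ on odd vectors. Hence all vectors in the {\it ac} subspace $\hac$ of $\cH$ are even.

\subsection{Estimates on the domain.}

Let $\chi(x)=\sin(x/2)$, a weight which vanishes only at the interaction point.

\begin{lemma}
\label{local}
If $\psi\in D(\cH)$, then\\
(i) $\|\chi\psi'\|+\|\cH_0^{1/2}\chi\psi\|\leq C\|\psi\|_*$;\\
(ii) $\rho(x)\leq\rho(0)+C\|\psi\|_*^2$ for all $x$.
\end{lemma}
{\it Proof}: the function $\rho_n=|\psi_n|^2$ satisfies
\begin{equation}
\label{convex}
\tfrac14\rho_n''\;=\;\tfrac12|\psi_n'|^2+\epsilon_n|\psi_n|^2-\re\bigl(\overline{\psi_n}\,L_n\psi_n\bigr)\;.
\end{equation}
Multiply by $\chi^2$ and integrate twice by parts. There are no boundary terms, because $\chi^2$ has double zeros at the endpoints. Summing over $n$,
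$$
\tfrac12\|\chi\psi'\|^2+e(\chi\psi)\;=\;\tfrac14\bigl(\psi,(\chi^2)''\psi\bigr)+\re(\chi^2\psi,\cH\psi)\;\leq\;C\|\psi\|_*^2\;.
$$
As $\chi'$ is bounded, (i) follows. Next, (\ref{convex}) shows that $-\rho_n''\leq4|\psi_n||L_n\psi_n|$, while $\rho_n(0)=\rho_n(2\pi)$. The Dirichlet Green function of $-\partial_x^2$ on $(0,2\pi)$ takes values in $[0,\pi/2]$, so $\rho_n(x)-\rho_n(0)\leq2\pi\|\psi_n\|\,\|L_n\psi_n\|$. Summation gives (ii). $\Box$

\medskip
If $q<0$ is frozen, a particle on the line has a bound state proportional to $e^{\alpha q|x|}$, whose density at the origin is $-\alpha q$. The next Lemma says that this relation survives in the mean, with an error that is controlled by a conserved quantity.

\begin{lemma}
\label{key}
If $\psi\in D(\cH)$ is even and $e(\psi)<\infty$, then $\rho(0)$ is finite, and
$$
\bigl|\,\rho(0)+\alpha(\psi,q\psi)\,\bigr|\;\leq\;C\|\psi\|_*^2\;.
$$
\end{lemma}
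{\it Proof}: let $s(x)=\cos(x/2)$, and define, componentwise,
$$
u\;=\;\psi'-\alpha\,s\,q\psi\;.
$$
For even $\psi$, conditions (\ref{match}) read $\psi'(0)=\alpha qg=-\psi'(2\pi)$. Hence every $u_n$ vanishes at both endpoints, that is, $u_n\in H^1_0(0,2\pi)$. Put $f=\cH\psi$. Using $[\hosc,q]=-\partial_q$, $s'=-\chi/2$ and $s''=-s/4$, one finds, componentwise in $H^{-1}(0,2\pi)$,
\begin{equation}
\label{equ}
Lu\;=\;f'\;+\;\alpha\,\partial_q(s\psi)\;-\;\alpha\,q\,\bigl(sf+\tfrac12\chi\psi'+\tfrac18s\psi\bigr)\;.
\end{equation}
The three vectors on which $\partial_x$, $\partial_q$ and $q$ act on the right have norms at most $C\|\psi\|_*$, by Lemma \ref{local}(i). Let $v$ be obtained from $u$ by discarding the components with $n>M$. Pair (\ref{equ}) with $v$, and move $\partial_x$, $\partial_q$ and $q$ onto $v$:
$$
\tfrac12\bigl(\|v'\|^2+\|\partial_qv\|^2+\omega^2\|qv\|^2\bigr)\;\leq\;C\|\psi\|_*\bigl(\|v'\|+\|\partial_qv\|+\|qv\|\bigr)\;.
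$$
The left-hand side is therefore at most $C\|\psi\|_*^2$, and it is at least $\frac12\omega\|v\|^2$. Letting $M\to\infty$,
\begin{equation}
\label{ubound}
\|u\|\;\leq\;C\|\psi\|_*\;.
\end{equation}
Since $q\psi\in\fH$, it follows that $\psi'\in\fH$, so $\rho$ is finite and absolutely continuous on $[0,2\pi]$. Then
$$
\re(s\psi,\psi')\;=\;\tfrac12\int_0^{2\pi}dx\;s\rho'\;=\;-\rho(0)+\tfrac14(\psi,\chi\psi)\;.
$$
Substituting $\psi'=u+\alpha sq\psi$ and $s^2=1-\chi^2$ yields
$$
\rho(0)+\alpha(\psi,q\psi)\;=\;\tfrac14(\psi,\chi\psi)+\alpha(\chi\psi,q\chi\psi)-\re(s\psi,u)\;.
$$
Each term on the right is bounded in modulus by $C\|\psi\|_*^2$, thanks to Lemma \ref{local}(i) and (\ref{ubound}). $\Box$

\subsection{Dynamics for $\alpha>\omega$.}

From now on $\alpha>\omega$, and $\rho(x,t)$ denotes the density of $\psi(t)$. In the two Propositions below, nothing is assumed about the regularity of $\psi$.

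\begin{proposi}
\label{expeng}
Let $\psi\in\hac$, $\|\psi\|=1$, and $E_{\rm osc}(T)=\frac1T\int_0^Tdt\;e(\psi(t))$. There is $c>0$ such that $E_{\rm osc}(T)\geq cT^{-1}e^{2\kappa T}$ for all large $T$. In particular,
$$
\liminf_{T\to+\infty}\;\frac{\ln E_{\rm osc}(T)}{T}\;\geq\;2\sqrt{\alpha^2-\omega^2}\;>\;0\;.
$$
\end{proposi}
This is proven in Note \ref{pexp}.

\begin{proposi}
\label{collaps}
Let $\psi\in\hac$, $\|\psi\|=1$. As $t\to\pm\infty$, the measure $\rho(x,t)dx$ on $\SM$ converges weakly to the unit mass at the interaction point.
\end{proposi}
This is proven in Note \ref{pcoll}.

\subsection{Mean motion: inverted oscillator.}

Let a vector $\psi$ be called {\it regular} if it is even, belongs to $D(\cH)$, and $e(\psi(t))$ is bounded on bounded subsets of $[0,\infty)$. For such a vector, let $Q(t)=(\psi(t),q\psi(t))$. Ehrenfest's equation then holds:

\begin{lemma}
\label{ehr}
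If $\psi$ is regular, then $Q$ is $C^1$ on $[0,\infty)$, $\dot Q$ is locally Lipschitz, and $\ddot Q(t)=-\omega^2Q(t)-\alpha\rho(0,t)$ almost everywhere.
\end{lemma}
The routine verification is in Note \ref{pehr}. Both relations (\ref{scheme}) are now available, and they lead to:

\begin{proposi}
\label{inverted}
If $\psi\in\hac$ is regular and nonzero, there is $c>0$ such that $Q(t)=-c\,e^{\kappa t}+O(1)$ as $t\to+\infty$.
\end{proposi}
This is proven in Note \ref{pinv}. Proposition \ref{expeng} is reduced to it by averaging the state over one unit of time.

\section{Collapse with many oscillators.}
\label{CWP}
\subsection{The model, with and without walls.}

Let oscillators with coordinates $q_1,\ldots,q_N$ be attached at distinct points $O_1,\ldots,O_N$ of $\SM$, so that the interaction is $\alpha\sum_jq_j\delta(x-O_j)$. The definitions of Section \ref{defs} carry over, with $\fH=L^2(\SM)\otimes L^2(\RM^N)$, multi-indices $n$, and $\epsilon_n=(|n|+N/2)\omega$. The components of $\psi\in D(\cH)$ are continuous on $\SM$ and $H^2$ between interaction points, and $\psi'$ jumps by $2\alpha q_j\psi(O_j)$ at $O_j$.

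Following \cite{ES05,G11}, place a wall in each gap between consecutive interaction points. The Hamiltonian $\cH^{(b)}$ is defined like $\cH$, except that the components vanish at the walls, and their derivatives may jump there. The walls divide $\SM$ into $N$ arcs. Let $P_j$ be multiplication by the indicator function of the arc which contains $O_j$; it commutes with $\cH^{(b)}$. For self-adjoint $A$ and $B$, the wave operators are the strong limits
$$
\Omega_\pm(A,B)\;=\;\lim_{t\to\pm\infty}e^{iAt}e^{-iBt}P_{\rm ac}(B)\;,
$$
where $P_{\rm ac}(B)$ projects onto the {\it ac} subspace of $B$. Existence for both orders of the pair is equivalent to existence and completeness for one order (\cite{RS3}, Sec.~XI.3).

\subsection{Wave operators and collapse.}

\begin{proposi}
\label{multicoll}
(i) The wave operators $\Omega_\pm(\cH^{(b)},\cH)$ and $\Omega_\pm(\cH,\cH^{(b)})$ exist.\\
(ii) If $\psi\in\hac$ and $\|\psi\|=1$, then, in the sense of weak convergence of measures,
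$$
\rho(x,t)\;\underset{t\to\pm\infty}{\longrightarrow}\;\sum_{j=1}^N\gamma_j^\pm\,\delta(x-O_j)\;,\qquad
\gamma_j^\pm\;=\;\|P_j\,\Omega_\pm(\cH^{(b)},\cH)\psi\|^2\;.
$$
\end{proposi}
This is proven in Note \ref{pmulti}. Part (i) is the assumption under which (ii) was obtained in \cite{G11}.

\section{Concluding Remarks.}

The inequality $\alpha>\omega$ enters the proofs at a single point, namely the sign of $\alpha^2-\omega^2$ in the equation for $Q$. Absolute continuity plays a small role as well. If $\psi$ is merely orthogonal to all eigenvectors, Wiener's theorem still gives $\chi\psi(t_k)\to0$ along some sequence $t_k\to+\infty$, and Note \ref{pinv} needs no more than that. Propositions \ref{expeng} and \ref{inverted} thus hold on the whole continuous subspace.

No upper bound on the energy is claimed here. Nor is anything proven about the spectrum itself; for the existence and multiplicity of the {\it ac} branch, which the above arguments do not use, the reader is referred to \cite{NS06,G11}.

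\section{Notes, and proofs.}
\label{notes}

\subsection{Proof of Proposition \ref{collaps}.}
\label{pcoll}

By Lemma \ref{local}(i), $\cH_0^{1/2}\chi(\cH-i)^{-1}$ is bounded. As $\cH_0^{-1/2}$ is compact, so is $\chi(\cH-i)^{-1}$. If $\psi\in\hac\cap D(\cH)$, then $(\cH-i)\psi(t)$ tends weakly to $0$ by the Riemann-Lebesgue lemma. Therefore
\begin{equation}
\label{escape}
\lim_{t\to\pm\infty}\|\chi\psi(t)\|\;=\;0\;,
\end{equation}
and this extends to all of $\hac$ by density. The claim follows, because $\chi$ has a positive lower bound outside any neighbourhood of the interaction point. $\Box$

\subsection{Proof of Lemma \ref{ehr}.}
\label{pehr}

Let $F$ be a matrix in the Hermite basis with finitely many nonzero entries. Apply (\ref{green}) with $v=F\psi$ and with $v=F^*\psi$, omitting the argument $t$. The terms containing $\psi'$ cancel, and so
\begin{equation}
\label{heis}
\frac{d}{dt}(\psi,F\psi)\;=\;i(\cH\psi,F\psi)-i(F^*\psi,\cH\psi)\;=\;i(\psi,[\hosc,F]\psi)+i\alpha\langle g,[q,F]g\rangle\;.
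\end{equation}
Choose $F=wa$, where $w$ is diagonal with entries $\max(0,1-n/M)$. By (\ref{comm}),
$$
[\hosc,F]=-\omega F\;,\qquad[q,F]=-(2\omega)^{-1/2}w+[q,w]a\;.
$$
The matrix $[q,w]$ is tridiagonal. Its entries in row $n$ are $O(\sqrt{n+1}/M)$, and they vanish if either index exceeds $M$. Hence
$$
|\langle g,[q,w]ag\rangle|\;\leq\;C\sum_{n\leq M+1}\frac{n+1}{M}\,|g_n|^2\;,
$$
which is at most $C\rho(0,t)$, and tends to $0$ as $M\to\infty$. Both $\|a\psi(t)\|$ and, by Lemma \ref{key}, $\rho(0,t)$ are locally bounded in $t$. So one may integrate (\ref{heis}) in time and let $M\to\infty$ by dominated convergence. For $z(t)=\sqrt{2\omega}\,(\psi(t),a\psi(t))$ the result is
$$
z(t)-z(0)\;=\;-i\int_0^td\tau\;\bigl(\omega z(\tau)+\alpha\rho(0,\tau)\bigr)\;.
$$
Now $z=\omega Q+ip$, where $p=(\psi,-i\partial_q\psi)$ is real. The real and imaginary parts give $\dot Q=p$ and $\dot p=-\omega^2Q-\alpha\rho(0,t)$. $\Box$

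\subsection{Proof of Proposition \ref{inverted}.}
\label{pinv}

By Lemma \ref{key} and conservation of $\|\psi\|_*$, the function $r(t)=\rho(0,t)+\alpha Q(t)$ is bounded on $[0,\infty)$. By Lemma \ref{ehr}, $\ddot Q=\kappa^2Q-\alpha r$. Hence, for some real $c$ and $c'$,
$$
Q(t)\;=\;-c\,e^{\kappa t}+c'e^{-\kappa t}+\frac{\alpha}{2\kappa}\int_0^\infty d\tau\;e^{-\kappa|t-\tau|}\,r(\tau)\;=\;-c\,e^{\kappa t}+O(1)\;.
$$
According to (\ref{escape}), the total mass $\|\psi\|^2>0$ concentrates in arbitrarily short arcs, so $\sup_x\rho(x,t)\to\infty$. Lemma \ref{local}(ii) then forces $\rho(0,t)\to\infty$. As $r$ is bounded, $Q(t)\to-\infty$, and therefore $c>0$. $\Box$

\subsection{Proof of Proposition \ref{expeng}.}
\label{pexp}

The function $TE_{\rm osc}(T)$ is nondecreasing. It may be assumed finite for all $T$, since otherwise the claim is trivial. Let
$$
\phi\;=\;\int_0^1d\tau\;\psi(\tau)\;=\;b(\cH)\psi\;,\qquad b(E)=\frac{1-e^{-iE}}{iE}\;.
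$$
Both $b(E)$ and $Eb(E)$ are bounded, so $\phi\in\hac\cap D(\cH)$. Moreover $0<\|\phi\|\leq1$, because $|b|\leq1$ and $b$ has only countably many zeros. The Cauchy-Schwarz inequality, applied to each component of $\phi(t)=\int_t^{t+1}d\tau\,\psi(\tau)$, gives for $t\geq0$
$$
e(\phi(t))\;\leq\;\int_t^{t+1}d\tau\;e(\psi(\tau))\;\leq\;(t+1)\,E_{\rm osc}(t+1)\;.
$$
So $\phi$ is regular, and Proposition \ref{inverted} applies to $Q(t)=(\phi(t),q\phi(t))$. Consequently, for some $c>0$ and all large $T$,
$$
TE_{\rm osc}(T)\;\geq\;e(\phi(T-1))\;\geq\;\tfrac12\omega^2\,Q(T-1)^2\;\geq\;c\,e^{2\kappa T}\;.\qquad\Box
$$

\subsection{Proof of Proposition \ref{multicoll}.}
\label{pmulti}

Let now $\chi(x)=\prod_j|\sin\frac12(x-O_j)|$, and let $B$ be either $\cH$ or $\cH^{(b)}$. Lemma \ref{local}(i) holds for $B$, with the same proof. Indeed $\chi^2$ is smooth, and the boundary terms $\chi^2\rho_n'-(\chi^2)'\rho_n$ vanish both at the $O_j$, where $\chi^2$ has double zeros, and at any walls, where $\rho_n=\rho_n'=0$. The resolvent of $\cH_0$ is still compact, so the argument of Note \ref{pcoll} gives
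\begin{equation}
\label{escapeN}
\lim_{t\to\pm\infty}\chi\,e^{-iBt}P_{\rm ac}(B)\;=\;0\qquad\mbox{strongly}.
\end{equation}

{\it (i) implies (ii).} By (\ref{escapeN}) the mass in the $j$-th arc concentrates at $O_j$. Since $P_j$ commutes with $\cH^{(b)}$, that mass is
$\|P_j\psi(t)\|^2=\|P_je^{i\cH^{(b)}t}e^{-i\cH t}\psi\|^2$, which tends to $\gamma_j^\pm$.

{\it Proof of (i).} Pearson's theorem (\cite{Pe78}; \cite{RS3}, Theorem XI.7) will be used in the following form. {\it Let $A$ and $B$ be self-adjoint, and let $J$ be a bounded operator which maps $D(B)$ into $D(A)$. If $AJ-JB$ agrees on $D(B)$ with a trace class operator, then $e^{iAt}Je^{-iBt}P_{\rm ac}(B)$ converges strongly as $t\to\pm\infty$.}

Let $A,B$ be $\cH,\cH^{(b)}$ in either order, and let $\Pi$ be the spectral projection of $B$ for a bounded interval. Let $\cal C$ be the set of smooth functions on $\SM$ which vanish near all interaction points and all walls. It is claimed that
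\begin{equation}
\label{smooth}
\zeta\psi\in D(\cH_0^{k/2})\qquad\mbox{for all }\zeta\in{\cal C},\;\psi\in\Pi\fH,\;k\geq1\;.
\end{equation}
For $k=1$ this follows from Lemma \ref{local}(i). Suppose it is true for some $k$. The components of $\zeta\psi$ are in $H^2(\SM)$, and
\begin{equation}
\label{leib}
L(\zeta\psi)\;=\;\zeta B\psi-(\zeta'\psi)'+\tfrac12\zeta''\psi\;.
\end{equation}
Here $B\psi\in\Pi\fH$ and $\zeta',\zeta''\in{\cal C}$, and $\partial_x$ maps $D(\cH_0^{k/2})$ into $D(\cH_0^{(k-1)/2})$. So the right-hand side is in $D(\cH_0^{(k-1)/2})$, which proves (\ref{smooth}) for $k+1$.

Choose a smooth $\theta$ which is $1$ near the interaction points and $0$ near the walls, and set $J=\theta\Pi$. Then $\theta',\theta''\in{\cal C}$. By (\ref{smooth}) and (\ref{leib}), the latter with $\theta$ in place of $\zeta$, $J$ maps $\fH$ into $D(A)$, and $AJ-JB$ agrees on $D(B)$ with
$$
V\;=\;\bigl(-\partial_x\circ\theta'+\tfrac12\theta''\bigr)\,\Pi\;.
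$$
The operator $V$ is bounded by Lemma \ref{local}(i), and its range lies in $D(\cH_0^{N+1})$ by (\ref{smooth}). Hence $\cH_0^{N+1}V$ is bounded, by the closed graph theorem. As $\sum_{k,n}(\frac12k^2+\epsilon_n)^{-N-1}<\infty$, it follows that $V$ is trace class.

By Pearson's theorem, $e^{iAt}\theta e^{-iBt}\Pi P_{\rm ac}(B)$ converges strongly. The factor $\theta$ may be dropped thanks to (\ref{escapeN}), because $|1-\theta|$ is bounded by a multiple of $\chi$. The factor $\Pi$ may be dropped by density, because the interval is arbitrary. $\Box$

\subsection{About self-adjointness.}
\label{sa}

Self-adjointness on the line is proven in \cite{NS06,ES05}. Here is a direct check for $A=\cH$ or $\cH^{(b)}$ on the circle, with any $N$.

Let $\psi\in D(A)$ and $\beta_n=\|\psi_n\|^2+\|L_n\psi_n\|^2$, so that $\sum_n\beta_n<\infty$. Apply the Sobolev inequality $|f(0)|^2\leq C(\ell^{-1}\|f\|^2+\ell^3\|f''\|^2)$ to $\psi_n$, on a short arc starting at $O_j$ with length $\ell$ proportional to $\epsilon_n^{-1/2}$. Since $\psi_n''=2\epsilon_n\psi_n-2L_n\psi_n$, this gives $|\psi_n(O_j)|^2\leq C\sqrt{|n|+1}\,\beta_n$. Now take $v=w\psi$ in (\ref{green}), which has one boundary term for each $O_j$, with $w$ diagonal with entries $\max(0,1-|n|/M)$. Only the boundary terms can be non-real, so
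$$
|{\rm Im}\,(w\psi,A\psi)|\;\leq\;\frac\alpha2\sum_j\bigl|\langle\psi(O_j),[q_j,w]\psi(O_j)\rangle\bigr|\;\leq\;C\sum_{|n|\leq M}\frac{|n|+1}{M}\,\beta_n\;\underset{M\to\infty}{\longrightarrow}\;0\;.
$$
Thus $(\psi,A\psi)$ is real, and $A$ is symmetric.

Conversely, let $\phi\in D(A^*)$. Test vectors supported away from interaction points and walls show that the $\phi_n$ are piecewise $H^2$, with $L\phi=A^*\phi\in\fH$. For $v\in D(A)$ with finitely many components, the identity $(Av,\phi)=(v,L\phi)$ then says that a sum of boundary terms is zero. The data $v'(O_j-)$, $v(O_j)$, and the one-sided values of $v'$ at the walls are arbitrary finite sequences. Varying them yields, in this order, continuity of $\phi$ at $O_j$, the jump condition at $O_j$, and the Dirichlet conditions. Hence $\phi\in D(A)$. $\Box$

\end{document}
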